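\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Vertex Expansion via a Matrix Identity:\\
A Short Proof that Morgenstern Graphs Need Not Be Unique Neighbor Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamber and Kaufman proved that for every prime power $q$ there are arbitrarily large $(q+1)$-regular number theoretic Ramanujan graphs $X$ with a set $Y$ of $O(\sqrt{|X|})$ vertices, all of whose neighbors are adjacent to exactly two vertices of $Y$. For odd $q$ their set is a subgroup, which itself carries a Morgenstern Ramanujan graph.

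We give a short proof of the full theorem. Beyond the known construction of Morgenstern graphs, it uses one identity between $2\times2$ matrices and one trace computation. The proof treats odd and even $q$ together, and gives an explicit graph and an explicit set on $\PGL_2(\F_{q^{2m}})$ for every $q$ and every $m\ge2$.
\end{abstract}

\section{Introduction}

\paragraph{Ramanujan graphs and unique neighbors.}
A connected $(q+1)$-regular graph is \emph{Ramanujan} if all its adjacency eigenvalues other than $\pm(q+1)$ lie in $[-2\sqrt q,2\sqrt q]$. Number theory provides explicit families of such graphs: those of Lubotzky, Phillips and Sarnak (\cite{LPS}) for prime $q$, and those of Morgenstern (\cite{Mor}) for all prime powers.

For a set of vertices $Y$, write $N(Y)$ for the set of all vertices, inside or outside $Y$, that are adjacent to a vertex of $Y$. A \emph{unique neighbor} of $Y$ is a vertex adjacent to exactly one vertex of $Y$. Kahale (\cite{Kah}) proved that sets of sublinear size in a Ramanujan graph satisfy $|N(Y)|\ge(\frac{q+1}{2}-o(1))|Y|$. This falls just short of forcing a unique neighbor. He also showed that the bound cannot be improved for near-Ramanujan graphs, and McKenzie and Mohanty (\cite{MM}) gave near-Ramanujan examples of high girth with similarly poor expansion.

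\subsection{The Theorem of Kamber and Kaufman}

Kamber and Kaufman (\cite[Theorem 1.1]{KK}) showed that Kahale's bound is attained even by number theoretic Ramanujan graphs. We prove their theorem in the following form.

\begin{thm}[Morgenstern graphs with a small set that has no unique neighbor]\label{thm:main}
Let $q$ be a prime power and let $m\ge2$. There are a $(q+1)$-regular Morgenstern Ramanujan graph
\[
X=\Cayley\left(\PGL_2(\F_{q^{2m}}),\{\gamma_1,\dots,\gamma_{q+1}\}\right)
\]
and a nonempty set $Y\subset X$ with $|Y|\le2\sqrt{|X|}$, such that each vertex of $N(Y)$ is adjacent to exactly two vertices of $Y$. In particular, $Y$ has no unique neighbor, and $|N(Y)|=\frac{q+1}{2}|Y|$.

If $q$ is odd, then in addition $X$ is bipartite, $Y$ is the subgroup $\langle\gamma_1^2,\dots,\gamma_{q+1}^2\rangle$, this subgroup is isomorphic to $\PGL_2(\F_{q^m})$, and $\Cayley(Y,\{\gamma_1^2,\dots,\gamma_{q+1}^2\})$ is a $(q+1)$-regular bipartite Morgenstern Ramanujan graph.
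\end{thm}

This is slightly more than is stated in \cite{KK}, where $m$ has to be sufficiently large and the examples for even $q$ are not explicit.

\subsection{Two Steps in a Morgenstern Graph}

\paragraph{The original proof.}
The proof in \cite{KK} has three parts. For odd $q$, a change of variables in a quaternion algebra identifies the group generated by the squares, and a suitable modulus is found using quadratic reciprocity and Chebotarev's theorem. For even $q$ the generators are involutions, so their squares are of no use. This case is deduced from the \emph{closed orbit method}, through adelic groups, division algebras and Bruhat--Tits buildings. Finally, Kahale's theorem and a symmetry argument exclude vertices with more than two neighbors in $Y$.

\paragraph{The present proof.}
Morgenstern's generators can be written as matrices $\gamma_\zeta(x)$, where $\zeta$ runs over the $(q+1)$-st roots of unity and $x$ is a parameter. We replace the square $\gamma_\zeta(x)^2$ by the product $\gamma_\zeta(x)\gamma_{\omega\zeta}(x)$, for a fixed root of unity $\omega\ne-1$. Up to two fixed diagonal matrices, this product is the generator $\gamma_\zeta(y)$ for a new parameter $y$, in every characteristic. If $-x$ has order $q^m+1$, then $x$ generates $\F_{q^{2m}}$ while $y$ generates only $\F_{q^m}$. We obtain a small set $Y$, consisting of one or two cosets of a subgroup, which every neighbor meets at least twice. A trace computation shows that no vertex meets it more than twice.

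The main idea for odd $q$, that the squares generate a smaller Morgenstern graph, is due to Kamber and Kaufman, and the case $\omega=1$ of our identity is a matrix form of their computation (see Remark~\ref{rem:compare}). What we add is the twist by $\omega$, the direct choice of $x$, and the use of the standard invariant $\tr^2/\det$ in place of Kahale's theorem. As in \cite{KK}, we quote the basic properties of Morgenstern graphs, namely the Ramanujan bound and the description of the vertex group. No other nontrivial result is used. We do not address the other theorems of \cite{KK}.

\subsection*{Structure of this Article}

Section~\ref{sec:Morgenstern} recalls Morgenstern graphs and fixes a notation that is independent of the parity of $q$. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Morgenstern Graphs}\label{sec:Morgenstern}

Fix a prime power $q$ and an algebraic closure $\overline{\F}_q$. The \emph{degree} of an element of $\overline{\F}_q$ is its degree over $\F_q$. Let
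\[
U=\{\zeta\in\F_{q^2}:\zeta^{q+1}=1\}.
\]
This is a group of order $q+1$. It contains $-1$, and $\zeta+\zeta^{-1}=\zeta+\zeta^q\in\F_q$ for every $\zeta\in U$. For $x\in\overline{\F}_q\setminus\{0,1\}$ and $\zeta\in U$, put
\[
\gamma_\zeta(x)=\begin{pmatrix}1&\zeta\\ \zeta^{-1}x&1\end{pmatrix}.
\]
These matrices have determinant $1-x$. They define $q+1$ distinct nontrivial elements of $\PGL_2(\overline{\F}_q)$, and in this group $\gamma_\zeta(x)^{-1}=\gamma_{-\zeta}(x)$. Let $\Gamma_x\le\PGL_2(\overline{\F}_q)$ be the subgroup they generate. The \emph{Morgenstern graph} with parameter $x$ is
\[
X_x=\Cayley\left(\Gamma_x,\{\gamma_\zeta(x):\zeta\in U\}\right),
\]
in which the neighbors of $v$ are the elements $v\gamma_\zeta(x)$.

\begin{thm}[{\cite[Theorems 4.13 and 5.13]{Mor}, \cite[Theorems 6.2 and 6.6, Corollary 6.8]{LSV}}]\label{thm:Mor}
Let $x$ have degree $n\ge2$. Then $X_x$ is a $(q+1)$-regular Ramanujan graph, and:
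\begin{enumerate}
\item If $1-x$ is a square in $\F_{q^n}$, then $\Gamma_x$ is conjugate in $\PGL_2(\overline{\F}_q)$ to $\PSL_2(\F_{q^n})$.
\item Otherwise, $\Gamma_x$ is conjugate to $\PGL_2(\F_{q^n})$, and $X_x$ is bipartite.
\end{enumerate}
\end{thm}

For even $q$ the first case always holds, and $\PSL_2(\F_{q^n})=\PGL_2(\F_{q^n})$.

\begin{rem}[The notation of the references]
For even $q$, the $\gamma_\zeta(x)$ are exactly Morgenstern's matrices. For odd $q$, his matrices are
$\left(\begin{smallmatrix}1&\xi\\ \xi^q(u-1)&1\end{smallmatrix}\right)$,
where $\xi^{q+1}=-1$ and $u$ is a root of the modulus $g$. If $\xi_0$ is one such $\xi$, conjugation by $\diag(\xi_0,1)$ turns them into the $\gamma_\zeta(1-u)$. So $X_{1-u}$ is the graph denoted by $X_g$ in \cite{KK}.

The two theorems of \cite{Mor} are stated for even $n$. The results of \cite{LSV} cover the same congruence quotients for all $n$; their specialization to graphs is spelled out in \cite[Section 4]{KL}. There the generators are the elements $1+\zeta z^{-1}$, $\zeta\in U$, of the quaternion algebra over $\F_q(T)$ given by $z^2=1+T$ and $z\alpha=\alpha^qz$ for $\alpha\in\F_{q^2}$. The specialization
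\[
T\mapsto x^{-1}-1,\qquad \alpha\mapsto\diag(\alpha,\alpha^q),\qquad z^{-1}\mapsto\begin{pmatrix}0&1\\x&0\end{pmatrix}
\]
sends them to the $\gamma_\zeta(x)$, and sends their norm $T/(1+T)$ to $1-x$. By the Skolem--Noether theorem, it is conjugate to the splitting over $\F_{q^n}$ used in those papers.
\end{rem}

\section{Explicit Sets without Unique Neighbors}\label{sec:proof}

\subsection{The Parameters}

Let $m\ge2$ and $Q=q^m$. Choose $\theta\in\F_{Q^2}^\times$ of order $Q+1$, and put
\[
x=-\theta,\qquad\text{so that}\qquad x^Q=x^{-1}.
\]
The degree $d$ of $x$ divides $2m$, and $d>m$ because $Q+1$ divides $q^d-1$. Hence $x$ has degree $2m$. In particular, $x\notin\F_{q^2}$.

If $q$ is odd, let $\omega=1$. If $q$ is even, let $\omega$ be any element of $U\setminus\{1\}$. In both cases $\omega\ne-1$, so
\[
a=1+\omega x,\qquad b=1+\omega^{-1}x,\qquad e=1+\omega
\]
are nonzero elements of $\F_{Q^2}$. Writing $c=\omega+\omega^{-1}\in\F_q$, we define
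\begin{equation}\label{eq:y}
y=\frac{e^2x}{\omega ab}=\frac{2+c}{x+x^{-1}+c}\ne0.
\end{equation}

\begin{lem}\label{lem:parameters}
The element $y$ has degree $m$. If $q$ is odd, then $1-x$ is not a square in $\F_{Q^2}$, and $1-y$ is not a square in $\F_Q$.
\end{lem}

\begin{proof}
By Equation~\eqref{eq:y}, $\F_q(y)=\F_q(x+x^{-1})$. This field lies in $\F_Q$, since $x^Q=x^{-1}$. It equals $\F_Q$, since $x$ satisfies a quadratic equation over it.

Let $q$ be odd. We have $(1-x)^{Q-1}=(1-x^{-1})/(1-x)=\theta^{-1}$, so
\[
(1-x)^{(Q^2-1)/2}=\theta^{-(Q+1)/2}=-1,
\]
and $1-x$ is not a square in $\F_{Q^2}$. Next, $y=4x/(1+x)^2$, so $1-y=t^2$ for $t=(1-x)/(1+x)$. As $t^Q=-t\ne t$, the square roots $\pm t$ of $1-y$ are not in $\F_Q$.
\end{proof}

By Theorem~\ref{thm:Mor} and Lemma~\ref{lem:parameters}, $\Gamma_x$ is conjugate to $\PGL_2(\F_{Q^2})$ and $\Gamma_y$ is conjugate to $\PGL_2(\F_Q)$. The generators of $\Gamma_x$ have entries in $\F_{Q^2}$, so in fact $\Gamma_x=\PGL_2(\F_{Q^2})$.

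From now on we write $X=X_x$ and $\gamma_\zeta=\gamma_\zeta(x)$. Let
\[
A=\diag(a,e),\qquad B=\diag(b,e),\qquad H=A^{-1}\Gamma_yA,\qquad k=A^{-1}B.
\]
All the matrices involved have entries in $\F_{Q^2}$, so $H\le\Gamma_x$ and $k\in\Gamma_x$. Our set is
\[
Y=H\cup Hk.
\]
For odd $q$ we have $A=B$, and so $k=1$ and $Y=H$.

\subsection{At Least Two Neighbors}

The group $H$ is generated by the elements $\delta_\zeta=A^{-1}\gamma_\zeta(y)A$, $\zeta\in U$.

\begin{lem}[The two-step identity]\label{lem:identity}
For every $\zeta\in U$, we have $\gamma_\zeta\gamma_{\omega\zeta}=\delta_\zeta k$ in $\Gamma_x$. Consequently, each vertex of $N(Y)$ is adjacent to at least two vertices of $Y$.
\end{lem}

\begin{proof}
Multiplying matrices and using Equation~\eqref{eq:y}, we get
\[
A\,\gamma_\zeta\gamma_{\omega\zeta}
=\begin{pmatrix}a&0\\0&e\end{pmatrix}
\begin{pmatrix}b&e\zeta\\ ex/(\omega\zeta)&a\end{pmatrix}
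=a\begin{pmatrix}b&e\zeta\\ by/\zeta&e\end{pmatrix}
=a\,\gamma_\zeta(y)B.
\]
Modulo scalars, this is the stated identity.

The identity can be rewritten as $k\gamma_{-\omega\zeta}=\delta_\zeta^{-1}\gamma_\zeta$, and $-\omega\zeta$ runs over all of $U$. So every neighbor of $Hk$ is also a neighbor of $H$, and each $v\in N(Y)$ has the form $v=h\gamma_\zeta$ with $h\in H$ and $\zeta\in U$. This vertex is adjacent to
\[
v\gamma_{-\zeta}=h\in H\qquad\text{and}\qquad v\gamma_{\omega\zeta}=h\delta_\zeta k\in Hk.
\]
These two vertices are distinct, because $\omega\ne-1$.
\end{proof}

\subsection{At Most Two Neighbors}

\begin{lem}[The trace bound]\label{lem:trace}
Let $v\in X$ and $\zeta,\eta\in U$. If $v\gamma_\zeta$ and $v\gamma_\eta$ lie in the same right coset of $H$, then $\eta=\pm\zeta$. Consequently, no vertex of $X$ is adjacent to more than two vertices of $Y$.
\end{lem}

\begin{proof}
The function $\tau=\tr^2/\det$ is well defined on $\PGL_2(\overline{\F}_q)$ and is invariant under conjugation. Since $H$ is conjugate to $\PGL_2(\F_Q)$, we have $\tau(H)\subset\F_Q$. By assumption $v\gamma_\zeta\gamma_\eta^{-1}v^{-1}\in H$, and therefore $\tau(\gamma_\zeta\gamma_{-\eta})\in\F_Q$.

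Put $r=\zeta/\eta+\eta/\zeta\in\F_q$. The matrix $\gamma_\zeta\gamma_{-\eta}$ has trace $2-rx$ and determinant $(1-x)^2$. So $\tau(\gamma_\zeta\gamma_{-\eta})=w^2$, where
\[
w=\frac{2-rx}{1-x},\qquad w^Q=\frac{2-rx^{-1}}{1-x^{-1}}=\frac{r-2x}{1-x}.
\]
From $w^2\in\F_Q$ we get $w^Q=\pm w$, that is, $2-rx=\pm(r-2x)$. Since $1$ and $x$ are linearly independent over $\F_q$, this forces $r=\pm2$. Hence $(\zeta/\eta\mp1)^2=0$, and $\eta=\pm\zeta$.

If $q$ is odd, then $Y$ is a single coset, which contains at most two neighbors of $v$. If $q$ is even, then $Y$ is a union of at most two cosets, and each contains at most one neighbor of $v$, because $-\zeta=\zeta$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $X$ is a $(q+1)$-regular Morgenstern Ramanujan graph on $\PGL_2(\F_{Q^2})$, and
\[
|Y|\le2|H|=2Q(Q^2-1)\le2\sqrt{Q^2(Q^4-1)}=2\sqrt{|X|}.
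\]
By Lemmas~\ref{lem:identity} and~\ref{lem:trace}, each vertex of $N(Y)$ is adjacent to exactly two vertices of $Y$. Counting the adjacent pairs in $Y\times N(Y)$ gives $(q+1)|Y|=2|N(Y)|$.

Now let $q$ be odd. Then $\omega=1$ and $k=1$, so Lemma~\ref{lem:identity} reads $\gamma_\zeta^2=\delta_\zeta$. Therefore
\[
Y=H=\langle\gamma_\zeta^2:\zeta\in U\rangle\cong\PGL_2(\F_Q),
\]
and $h\mapsto AhA^{-1}$ is an isomorphism from $\Cayley(Y,\{\gamma_\zeta^2:\zeta\in U\})$ to the Morgenstern graph $X_y$. By Lemma~\ref{lem:parameters} and Theorem~\ref{thm:Mor}, both $X$ and $X_y$ are bipartite $(q+1)$-regular Ramanujan graphs.
\end{proof}

\begin{rem}[Relation to the original construction]\label{rem:compare}
Let $q$ be odd and put $u=1-x$. The element $t$ in the proof of Lemma~\ref{lem:parameters} is $u/(2-u)$, which is the change of variables of \cite[Section 2]{KK}, and $1-y=t^2$ is the variable called $s$ there. The relation $x^Q=x^{-1}$ says that $t^Q=-t$, which is their condition that the modulus be inert in $\F_q(t)/\F_q(t^2)$. So for odd $q$ our examples belong to their family.
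\end{rem}

\begin{rem}[Concentrated eigenfunctions]
For odd $q$, Kamber and Kaufman also obtain an eigenfunction with eigenvalue $0$ that is supported on $Y$. The proof above gives one for even $q$ as well. In that case each vertex of $N(Y)$ has two neighbors in $Y$, lying in different cosets of $H$. Hence $H\ne Hk$, and the adjacency operator annihilates the nonzero function $\mathbf 1_H-\mathbf 1_{Hk}$.
\end{rem}

\end{document}
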